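\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\para}[1]{\par\vspace{2mm}\noindent\emph{#1.}\ }

\title[Competing Insiders]{Competing Insiders: Uniqueness in the One-Period Kyle Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I study the one-period Gaussian Kyle model with $n$ insiders who all know the value of the asset. For $n\geq2$, nonlinear equilibria had been ruled out only in a small neighborhood of the linear one. I prove a global result for $2\leq n\leq15$. Among pure Borel strategies, the linear equilibrium is the only one with a continuous aggregate order, and the only one in which the insiders never settle on a payoff-dominated outcome of their trading game. No symmetry, monotonicity, differentiability, or growth condition is imposed. The proof reduces the equilibrium conditions to an ex ante inequality and establishes its reverse, a sharp nonlinear inequality of Hardy type for the Gaussian measure.
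\end{abstract}

\maketitle

\section{Introduction}

Traders who know more than the market must decide how aggressively to trade. A large order earns a margin on more units, but it also moves the price. How much it moves the price depends on what market makers infer from the order flow, and hence on how informed traders are expected to behave. \citet{kyle} resolves this circularity with an equilibrium in which orders and prices are linear. The slope of the price, Kyle's lambda, has become a standard measure of illiquidity.

Consider, for example, a few funds that have all learned the outcome of a drug trial before its announcement. In the linear equilibrium, $n$ such funds reveal the fraction $n/(n+1)$ of the variance of the news, and large and small orders have the same price impact per unit. Are these predictions of the model, or only of the linear guess? Could the funds instead trade cautiously on mild news and heavily on extreme news, with a curved price schedule making this optimal?

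For one insider, \citet{mt} recently proved that the linear equilibrium is the only one. For two or more identically informed insiders, the question has remained open. \citet{sonntag} proves uniqueness among symmetric strategies in a small ball around the linear equilibrium, reports that the single-insider argument does not extend, and lists global uniqueness as an open problem.

This paper gives a global answer for up to fifteen insiders. Competition introduces an issue that a monopolist does not face. Given the price schedule and the asset value, the insiders play a Cournot game, which may have several Nash equilibria when the schedule is nonlinear. I consider two natural ways of selecting among them. An equilibrium is \emph{continuous} if the aggregate order is a continuous function of the value. It is \emph{coordinated} if the insiders never play a Nash equilibrium that is worse for all of them than another one. Theorem~\ref{thm:main} shows that, for $2\leq n\leq15$, either property alone forces linearity. For every $n$, Proposition~\ref{prop:alln} rules out continuous equilibria that depart from the linear one only by trading more cautiously.

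The method is to study ex ante restrictions on the joint distribution of values, orders, and price impacts, instead of solving for a fixed point. Bayesian pricing implies two moment conditions on this distribution (Lemma~\ref{lem:exante}). Optimal trading implies an envelope inequality, which concerns a potential function of the Cournot game and not the insiders' profit (Lemma~\ref{lem:envelope}). After a change of variables, the moment conditions say that a certain functional of an increasing path is nonnegative. The main step, Proposition~\ref{prop:hardy}, shows that the envelope inequality makes this functional nonpositive. Both statements can hold only if price impact is constant.

The result falls short of unrestricted uniqueness in two respects. It does not cover all continuous equilibria when $n\geq16$, and it does not cover equilibria that are both discontinuous and uncoordinated.

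Section~\ref{sec:model} sets up the model. Section~\ref{sec:unique} states the theorem and derives it from the three ingredients above. Section~\ref{sec:conclude} discusses what remains open. The ingredients are proved in Appendix~\ref{app}, without computer assistance.

\subsection{Related Literature}
The paper builds on work about uniqueness in the Kyle model, competition among informed traders, and Cournot games.

\para{Uniqueness with One Insider}
\citet{rv} obtain uniqueness in a variant where the insider observes noise demand. In the original model, \citet*{bkl} introduce a complex-analytic approach, which \citet*{mmt} develop further. \citet{mt} prove uniqueness among all Borel strategies by showing that any equilibrium saturates a mean-square bound. I also use a mean-square bound and a saturation argument, but competition requires a different inequality in the opposite direction.

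\para{Competition among Informed Traders}
Linear equilibria with several insiders are studied by \citet{ap} and \citet{hs}, among others. \citet*{lop} prove existence and uniqueness within the linear class for general Gaussian information. The closest work is \citet[Appendix C]{sonntag}. Its Theorem C.21 gives a computer-assisted proof of uniqueness in a ball of a weighted $C^2$ norm, of radius $0.045$ for two insiders and $0.0026$ for ten. Its Theorem C.42 gives a conservation law and a sharp inequality for continuous symmetric equilibria, without deducing uniqueness. In view of that conservation law, I claim no novelty for the continuous case of Lemma~\ref{lem:envelope}.

\para{Potentials and Verification}
The potential I use is the ordinal Cournot potential of \citet{ms}, restricted to symmetric profiles. Treating a firm as choosing total output, and comparing extremal equilibria, follows \citet{al}. The Gaussian inequality is proved by the classical verification, or calibration, method of the calculus of variations. The inequality and its verification function are the new elements.

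\section{A Model of Competing Insiders}\label{sec:model}

\subsection{Model Setup}
The asset value $V$ and the noise demand $Z$ are independent standard normal variables, with density $\varphi$. Other means and variances reduce to this case by an affine change of units.

There are $n\geq2$ risk-neutral insiders. Each observes $V=v$, and insider $i$ submits an order $X_i(v)$, where $X_i:\R\to\R$ is Borel. The \textbf{aggregate order} is $S=\sum_iX_i$. Market makers observe $Y=S(V)+Z$ and set the price $P(Y)=\E[V\mid Y]$. Since $Y$ has a positive density, $P$ is determined almost everywhere, and I use the version
\[
P(y)=\frac{\E[V\varphi(y-S(V))]}{\E[\varphi(y-S(V))]}.
\]
The expected price following an aggregate order $s$ is
\[
Q(s):=\E[P(s+Z)].
\]
It is finite for every profile, by the proof of Lemma~\ref{lem:basic}. Given $Q$, the \textbf{trading game at $v$} is the game in which each insider $i$ chooses $x_i\in\R$ and earns $x_i\big(v-Q(\sum_jx_j)\big)$.

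\begin{definition}
A profile $(X_1,\dots,X_n)$ is an \textbf{equilibrium} if, for every $v$, the orders $(X_1(v),\dots,X_n(v))$ form a Nash equilibrium of the trading game at $v$. An equilibrium is \textbf{continuous} if $S$ is continuous. It is \textbf{coordinated} if there is no $v$ at which another pure Nash equilibrium of the trading game gives every insider a strictly higher payoff.
\end{definition}

Coordination holds the price schedule fixed and compares only Nash equilibria, so it does not ask the insiders to collude. It is automatic when each trading game has a single pure Nash equilibrium. It would also be automatic with one insider.

\para{The Linear Equilibrium}
The profile and price
\begin{equation}\label{eq:linear}
X_i(v)=\frac{v}{\sqrt n},\qquad P(y)=\lambda y,\qquad\text{where }\lambda:=\frac{\sqrt n}{n+1},
\end{equation}
form an equilibrium. Indeed, Gaussian regression gives this $P$, so $Q(s)=\lambda s$. Each trading game is then a linear Cournot game, whose only Nash equilibrium is $x_i=v/((n+1)\lambda)=v/\sqrt n$. In particular, \eqref{eq:linear} is continuous and coordinated.

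\subsection{Preliminaries: Margins and Price Impact}
For an equilibrium, define the \textbf{margin} and the \textbf{price impact} at value $v$ by
\[
m(v):=v-Q(S(v))\qquad\text{and}\qquad q(v):=Q'(S(v)).
\]
Gaussian noise makes $Q$ smooth however irregular the strategies are, so first-order conditions apply.

\begin{lemma}\label{lem:basic}
In any equilibrium:
\begin{enumerate}
\item[(a)] $Q$ is real analytic, and $Q'(s)=\E[ZP(s+Z)]$.
\item[(b)] $m(v)=S(v)q(v)/n$ for every $v$, and $S$ is injective.
\item[(c)] Outside a countable set $\cN$ of values, $X_i(v)=S(v)/n\neq0$ and $q(v)>0$.
\end{enumerate}
\end{lemma}

\section{Uniqueness of the Linear Equilibrium}\label{sec:unique}

\begin{theorem}[Uniqueness]\label{thm:main}
Let $2\leq n\leq15$. An equilibrium that is continuous or coordinated is the linear equilibrium \eqref{eq:linear}.
\end{theorem}

I first derive the restrictions imposed by pricing and by trading, and then show that together they leave no slack. Inside expectations, functions of the value are evaluated at $V$.

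\subsection{Ex Ante Restrictions from Pricing}
The pricing error $V-P(Y)$ is orthogonal to functions of the order flow. I use only three of these functions: a constant, the price, and the order flow itself.

\begin{lemma}\label{lem:exante}
In any equilibrium, $m(V)$ and $q(V)$ are square integrable, $\E[m]=0$, and
\begin{align}
\E[Vm]&\geq\E[m^2]+\E[q^2],\label{eq:bessel}\\
\E[Sm]&=\E[q]<\infty.\label{eq:profit}
\end{align}
\end{lemma}

The left side of \eqref{eq:bessel} is the mean squared pricing error. It must cover the insiders' margin and the price movement caused by noise. Equation \eqref{eq:profit} says that the insiders earn what the noise traders lose.

\subsection{An Envelope Inequality from Trading}
A monopolist's profit obeys the envelope formula. A competitor's profit does not, because her rivals' orders also change with $v$. The appropriate substitute is the signed potential
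\[
U(v):=|S(v)|^n\,m(v).
\]

\begin{lemma}\label{lem:envelope}
In a continuous or coordinated equilibrium,
\begin{equation}\label{eq:envelope}
U(v')-U(v)\geq\int_v^{v'}|S(t)|^n\dd t\qquad\text{for all }v<v'\text{ outside }\cN.
\end{equation}
In a continuous equilibrium, equality holds for all $v<v'$.
\end{lemma}

Thus coordinated insiders may jump from one Cournot outcome to another, but only in a way that does not lower $U$. This is the only use of continuity or coordination in the proof of Theorem~\ref{thm:main}.

\para{A Change of Variables}
For $v\notin\cN$, define
\begin{equation}\label{eq:change}
u(v):=\Big(\frac{q(v)}{\lambda}\Big)^{n/(n+1)}>0,\qquad R(v):=\frac{S(v)}{\sqrt n}\,u(v)^{1/n}.
\end{equation}
In the linear equilibrium, $u\equiv1$ and $R(v)=v$. In general, Lemma~\ref{lem:basic}(b) gives
\begin{equation}\label{eq:dictionary}
m=\frac{Ru}{n+1},\qquad U=\frac{n^{n/2}}{n+1}|R|^nR,\qquad |S|^n=n^{n/2}\,\frac{|R|^n}{u}.
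\end{equation}
Under \eqref{eq:envelope}, $R$ is increasing, and I extend it monotonically to $\cN$. Differentiating \eqref{eq:envelope} and using $R\neq0$ outside $\cN$ yields
\begin{equation}\label{eq:slope}
R'(v)\geq1/u(v)\qquad\text{for almost every }v.
\end{equation}

Next, let $k=1+1/n$ and define, for $u>0$,
\[
I_n(v,r,u):=vru-\frac{r^2\big(u^2+nu^{1-1/n}\big)}{n+1}+\frac{u^k-u^{2k}}{k}.
\]
Since $q=\lambda u^k$ and $Sm=\lambda R^2u^{1-1/n}$, we have
\[
I_n(v,R,u)=(n+1)\big(vm-m^2-q^2\big)+\sqrt n\,(q-Sm).
\]
By Lemma~\ref{lem:exante}, this expression is integrable, and
\begin{equation}\label{eq:lower}
\E[I_n(V,R,u)]\geq0,\qquad\E\big[R^2u^{1-1/n}\big]<\infty.
\end{equation}
Conditions \eqref{eq:slope} and \eqref{eq:lower} no longer refer to Bayes' rule. They are restrictions on a path $R$ and a control $u$.

\subsection{A Gaussian Inequality}
For $v\neq0$ and $u>0$, let
\[
J(v,r,u):=ur(v-r)+u-u^2-\frac{r^2u(1-u)_+^2}{32}\,\mathbf 1\{r/v>1\}.
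\]
This function does not depend on $n$, and it dominates $I_n$ in the relevant range.

\begin{lemma}\label{lem:compare}
If $n\leq15$ or $r/v\leq1$, then $I_n(v,r,u)\leq J(v,r,u)$, with strict inequality whenever $u\neq1$.
\end{lemma}

\begin{proposition}[Gaussian Inequality]\label{prop:hardy}
Let $R:\R\to\R$ be nondecreasing and let $u>0$ be measurable, with $R'\geq1/u$ almost everywhere. Suppose that $\E[R^2u^\alpha]<\infty$ for some $\alpha\in[0,1)$ and that the negative part of $J(V,R,u)$ is integrable. Then
\[
\E[J(V,R,u)]\leq0.
\]
\end{proposition}

Equality holds for $R(v)=v$ and $u\equiv1$. The proof uses a verification function. For $v\geq0$, let $\beta(v)=v^2/2+v^4/32$ and set
\begin{equation}\label{eq:psi}
\Psi(v,r):=
\begin{cases}
(v-r)\big(1+\tfrac12v^2\big)&\text{if }r<0,\\[1mm]
(v-r)\big(1+\tfrac12v(v-r)\big)&\text{if }0\leq r\leq v,\\[1mm]
-\dfrac{r(r-v)}{r+\beta(v)(r-v)}&\text{if }r>v.
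\end{cases}
\end{equation}
For $v<0$, set $\Psi(v,r):=-\Psi(-v,-r)$.

\begin{lemma}[Verification]\label{lem:verify}
The function $\Psi$ is locally Lipschitz and nonincreasing in $r$. On $\{vr\neq0\}$ it is continuously differentiable, and for all $u>0$,
\begin{equation}\label{eq:verify}
J(v,r,u)+\Psi_v(v,r)-v\Psi(v,r)+\frac{\Psi_r(v,r)}{u}\leq0.
\end{equation}
\end{lemma}

Along any admissible path, \eqref{eq:verify} bounds $\varphi J$ by the derivative of $-\varphi\Psi$. Integration then gives Proposition~\ref{prop:hardy}.

The delicate region is $r>v>0$. Competing insiders might trade so heavily on extreme values that the price schedule becomes nearly flat and their margin nearly vanishes. Such values contribute almost nothing to \eqref{eq:bessel} or \eqref{eq:profit}, which makes them hard to rule out. The choice $\Psi=v-r$, which amounts to ordinary Gaussian integration by parts, fails there. The last line of \eqref{eq:psi} agrees with $v-r$ to first order at $r=v$ and then flattens at a carefully chosen rate.

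\subsection{Equilibrium Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:envelope}, the pair $(R,u)$ satisfies \eqref{eq:slope}. By \eqref{eq:lower} and Lemma~\ref{lem:compare}, it satisfies the other hypotheses of Proposition~\ref{prop:hardy}, with $\alpha=1-1/n$. Hence
\[
0\leq\E[I_n(V,R,u)]\leq\E[J(V,R,u)]\leq0.
\]
The strict part of Lemma~\ref{lem:compare} forces $u=1$ almost everywhere, that is, $Q'(S(v))=\lambda$ for almost every $v$. As $S$ is injective, the analytic function $Q'$ equals $\lambda$ on an uncountable set, and therefore everywhere.

So $Q(s)=Q(0)+\lambda s$. For every $v$, the first-order conditions now give $X_i(v)=m(v)/\lambda$ and $m(v)=(v-Q(0))/(n+1)$. Since $\E[m]=0$, we have $Q(0)=0$ and $X_i(v)=v/\sqrt n$.
\end{proof}

The bound on $n$ matters only where $R(v)/v>1$. This leaves a result for any number of insiders.

\begin{proposition}[No Cautious Equilibria]\label{prop:alln}
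Let $n\geq2$. A continuous equilibrium with $S(v)/v\leq\sqrt n$ for all $v\neq0$ is the linear equilibrium.
\end{proposition}

\begin{proof}
Continuity gives $S(0)=0$, so $U(v)=\int_0^v|S|^n$ by Lemma~\ref{lem:envelope}. Outside $\cN$, the order $S(v)$ has the sign of $U(v)$, and hence of $v$. Thus $|S(v)|\leq\sqrt n|v|$, and \eqref{eq:dictionary} gives $0<R(v)/v\leq1$ almost everywhere. Lemma~\ref{lem:compare} therefore applies, and the preceding proof goes through unchanged.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}
With two to fifteen identically informed insiders, linear orders and constant price impact follow from equilibrium together with either continuity or coordination. I close with the cases that this leaves out.

\para{Many Insiders}
The number fifteen enters only through $2(n+1)\leq32$ in Lemma~\ref{lem:compare}. I chose the constant $32$ so that Lemma~\ref{lem:verify} can be checked by hand, and I do not claim that it is optimal. The penalty available on the region $r/v>1$ shrinks as $n$ grows, so a proof for all $n$ may need more of Bayes' rule than Lemma~\ref{lem:exante}.

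\para{Miscoordination}
For $n\leq15$, the proof shows that any equilibrium satisfying \eqref{eq:envelope} is linear. A nonlinear equilibrium, if one exists, must have a discontinuous aggregate order, must select a payoff-dominated Cournot outcome at some value, and must violate \eqref{eq:envelope}. I have not excluded this possibility.

\para{Randomization and Private Signals}
The first-order condition in Lemma~\ref{lem:basic} relies on each insider knowing her rivals' orders. Mixed strategies and heterogeneous information remove this knowledge and are outside the scope of the theorem.

\begin{thebibliography}{99}

\bibitem[Admati and Pfleiderer(1988)]{ap}
\textsc{Admati, A.~R. and P.~Pfleiderer} (1988): ``A theory of intraday patterns: Volume and price variability,'' \emph{Review of Financial Studies}, 1, 3--40.

\bibitem[Amir and Lambson(2000)]{al}
\textsc{Amir, R. and V.~E. Lambson} (2000): ``On the effects of entry in Cournot markets,'' \emph{Review of Economic Studies}, 67, 235--254.

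\bibitem[Boulatov et~al.(2013)Boulatov, Kyle, and Livdan]{bkl}
\textsc{Boulatov, A., A.~S. Kyle, and D.~Livdan} (2013): ``Uniqueness of equilibrium in the single period Kyle '85 model,'' working paper.

\bibitem[Holden and Subrahmanyam(1992)]{hs}
\textsc{Holden, C.~W. and A.~Subrahmanyam} (1992): ``Long-lived private information and imperfect competition,'' \emph{Journal of Finance}, 47, 247--270.

\bibitem[Kyle(1985)]{kyle}
\textsc{Kyle, A.~S.} (1985): ``Continuous auctions and insider trading,'' \emph{Econometrica}, 53, 1315--1335.

\bibitem[Lambert et~al.(2018)Lambert, Ostrovsky, and Panov]{lop}
\textsc{Lambert, N.~S., M.~Ostrovsky, and M.~Panov} (2018): ``Strategic trading in informationally complex environments,'' \emph{Econometrica}, 86, 1119--1157.

\bibitem[McLennan et~al.(2017)McLennan, Monteiro, and Tourky]{mmt}
\textsc{McLennan, A., P.~K. Monteiro, and R.~Tourky} (2017): ``On uniqueness of equilibrium in the Kyle model,'' \emph{Mathematics and Financial Economics}, 11, 161--172.

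\bibitem[Monderer and Shapley(1996)]{ms}
\textsc{Monderer, D. and L.~S. Shapley} (1996): ``Potential games,'' \emph{Games and Economic Behavior}, 14, 124--143.

\bibitem[Monteiro and Tourky(2026)]{mt}
\textsc{Monteiro, P. and R.~Tourky} (2026): ``The one-period Kyle model has one equilibrium,'' arXiv:2607.23585.

\bibitem[Rochet and Vila(1994)]{rv}
\textsc{Rochet, J.-C. and J.-L. Vila} (1994): ``Insider trading without normality,'' \emph{Review of Economic Studies}, 61, 131--152.

\bibitem[Sonntag(2026)]{sonntag}
\textsc{Sonntag, S.} (2026): \emph{The Price of Being Right: A Quantitative Theory of the Limits of Market Efficiency}, Edition v40.1, arXiv:2612.40434.

\end{thebibliography}

\appendix

\section{Proofs}\label{app}

\subsection{Pricing}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Choose $L$ with $\mathbb P(|S(V)|\leq L)\geq1/2$. The density of $Y$ at $y$ is at least $\varphi(|y|+L)/2$. By Jensen's inequality and $\E[e^{V^2/4}]=\sqrt2$,
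\[
e^{P(y)^2/4}\leq\frac{\E[e^{V^2/4}\varphi(y-S(V))]}{\E[\varphi(y-S(V))]}\leq2\sqrt2\,e^{(|y|+L)^2/2}.
\]
So $P$ grows at most linearly. Its Gaussian convolution $Q$ is therefore finite and real analytic, and differentiation under the integral gives (a).

Insider $i$'s first-order condition is $m(v)=X_i(v)q(v)$. Summing over $i$ gives $m=Sq/n$. Equivalently,
\begin{equation}\label{eq:H}
v=H(S(v)),\qquad\text{where }H(s):=Q(s)+sQ'(s)/n.
\end{equation}
This proves (b).

The function $Q$ is not constant, since otherwise no best response would exist at $v\neq Q(0)$. Hence $Q'$ has at most countably many zeros. As $S$ is injective, $\cN:=\{v:S(v)q(v)=0\}$ is countable. Outside $\cN$, every insider orders $m/q=S/n\neq0$. Her payoff $(S/n)^2q$ is nonnegative because she could order zero. Thus $q>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exante}]
The pricing error $F=V-P(Y)$ is square integrable, and $\E[F\mid Y]=0$. By Lemma~\ref{lem:basic}(a),
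\[
\E[F\mid V]=m(V),\qquad\E[FZ\mid V]=-q(V).
\]
In particular, $\E[m]=0$. Conditional on $V$, the variables $1$ and $Z$ are orthonormal, so Bessel's inequality gives $\E[F^2\mid V]\geq m^2+q^2$. Since $F$ is orthogonal to $P(Y)$, we also have $\E[F^2]=\E[FV]=\E[Vm]$. This proves square integrability and \eqref{eq:bessel}.

For \eqref{eq:profit}, let $g_L(y)=\max\{-L,\min\{y,L\}\}$. Then
\[
0=\E[Fg_L(Y)]=\E[m\,g_L(S)]+\E\big[F\big(g_L(S+Z)-g_L(S)\big)\big].
\]
Let $L\to\infty$. As $Sm\geq0$, the first term tends to $\E[Sm]$ by monotone convergence. The integrand of the second is dominated by $|FZ|$, so that term tends to $\E[FZ]=-\E[q]$.
\end{proof}

\subsection{Trading}

\begin{proof}[Proof of Lemma~\ref{lem:envelope}]
\emph{Continuous equilibria.} Here $S$ is continuous and injective, so its range is an interval. By \eqref{eq:H}, its inverse on that interval is $H$. Since $H-Q=sQ'/n$,
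\[
\frac{\mathrm d}{\mathrm ds}\Big[|s|^n\big(H(s)-Q(s)\big)\Big]=|s|^nQ'(s)+|s|^n\big(H'(s)-Q'(s)\big)=|s|^nH'(s).
\]
Integrating from $S(v)$ to $S(v')$ and substituting $t=H(s)$ gives \eqref{eq:envelope} with equality.

\para{Coordinated equilibria}
All values below are taken outside $\cN$. Write $\pi(v)=S(v)m(v)/n>0$ for an insider's payoff.

\para{Step 1: The sign of $S$ is nondecreasing}
Suppose that $v<v'$ and $S(v)>0>S(v')$. At $v'$, an insider can move the aggregate order to $S(v)$ by buying more than $S(v)$ units, at a margin above $m(v)>0$. Hence $\pi(v')>n\pi(v)$. The symmetric deviation at $v$ gives $\pi(v)>n\pi(v')$, a contradiction. So there is $v^*\in[-\infty,\infty]$ such that $S<0$ below $v^*$ and $S>0$ above it.

\para{Step 2: Maximizers of the potential}
Fix $v>v^*$, and abbreviate $\bar s=S(v)$, $M(t)=v-Q(t)$, and $W_v(t)=t^nM(t)$. For $s>0$, let
\[
w_s(t):=s^{n-1}\big(nt-(n-1)s\big).
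\]
If her rivals each order $s/n$, an insider who brings the total to $t$ earns $w_s(t)M(t)/(ns^{n-1})$. The symmetric profile with total $s$ is thus a Nash equilibrium exactly when $w_s(t)M(t)\leq W_v(s)$ for all $t$. Note that $w_s(t)\leq t^n$ for $t\geq0$, and that $w_s(t)$ is increasing in $s$ on $(0,t]$.

\emph{Claim.} Suppose that $a\in(0,\bar s]$ satisfies
\begin{equation}\label{eq:noup}
w_a(t)M(t)\leq W_v(a)\qquad\text{for all }t\geq a.
\end{equation}
Then $a=\bar s$, and $\bar s$ maximizes $W_v$ on $[0,\bar s]$.

Let $s$ maximize $W_v$ on $[0,a]$. It suffices to show that $s=\bar s$. Taking $t=\bar s$ in \eqref{eq:noup} gives $W_v(a)>0$, so $s>0$ and $W_v(s)>0$. Suppose that $s<\bar s$. Only deviations with $w_s(t)M(t)>0$ could be profitable.

First let both factors be positive, which implies $t>0$. If $t\leq a$, then $w_s(t)M(t)\leq W_v(t)\leq W_v(s)$. If $t>a$, then
\[
w_s(t)M(t)\leq w_a(t)M(t)\leq W_v(a)\leq W_v(s).
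\]
So these deviations are unprofitable. The case $t=\bar s$ shows in addition that
\begin{equation}\label{eq:better}
sM(s)\geq\big(n\bar s-(n-1)s\big)M(\bar s)>\bar sM(\bar s).
\end{equation}
Now let both factors be negative. As $\bar s$ is an equilibrium total,
\[
\big(nt-(n-1)s\big)M(t)\leq\big(nt-(n-1)\bar s\big)M(t)\leq\bar sM(\bar s)<sM(s).
\]
These deviations are also unprofitable. The symmetric profile with total $s$ is therefore a Nash equilibrium, and by \eqref{eq:better} every insider strictly prefers it. This contradicts coordination and proves the claim.

\para{Step 3: The envelope inequality}
Condition \eqref{eq:noup} holds for $a=S(v)$. So $S(v)$ maximizes $W_v$ on $[0,S(v)]$ for every $v>v^*$.

Let $v^*<v<v'$, and suppose that $a:=S(v')<S(v)$. Equilibrium at $v'$ gives $w_a(t)(v'-Q(t))\leq W_{v'}(a)$. Since $w_a(t)\geq a^n$ for $t\geq a$, lowering $v'$ to $v$ yields \eqref{eq:noup}. This contradicts the claim. Hence $S(v)\leq S(v')$, and
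\[
U(v')=W_{v'}(S(v'))\geq W_{v'}(S(v))=U(v)+S(v)^n(v'-v).
\]
Summing over increasingly fine partitions, and using the monotonicity of $S$, proves \eqref{eq:envelope} above $v^*$. Reversing the signs of values, orders, and prices proves it below $v^*$. Finally, $U<0$ below $v^*$ and $U>0$ above it, so the two inequalities combine across $v^*$.
\end{proof}

\subsection{The Gaussian Inequality}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Write
\[
I_n=ur(v-r)-\frac{r^2u}{n+1}\Big[u-1+n\big(u^{-1/n}-1\big)\Big]+\frac{u^k-u^{2k}}{k}.
\]
The bracket is at least $u-1-\log u$, which is at least $(1-u)_+^2/2$. So the middle term is always nonpositive, and it is at most $-r^2u(1-u)_+^2/32$ when $n\leq15$. The last term equals $-\log u\int_1^2u^{kt}\dd t$. For $u\neq1$ this is strictly decreasing in $k$, and at $k=1$ it equals $u-u^2$. Since $k>1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hardy}]
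Let $f(v)=\varphi(v)\Psi(v,R(v))$. The function $\Psi$ is locally Lipschitz and nonincreasing in $r$, and $R$ is nondecreasing. Hence, on each compact interval, $f(v)-Cv$ is nonincreasing for some constant $C$. It follows that $f(T)-f(-T)\leq\int_{-T}^Tf'$.

Since $R'>0$ almost everywhere, $R$ vanishes at no more than one point. By the chain rule, $R'\geq1/u$, $\Psi_r\leq0$, and Lemma~\ref{lem:verify},
\[
f'=\varphi\,(\Psi_v-v\Psi+\Psi_rR')\leq-\varphi\,J(v,R,u)\qquad\text{almost everywhere}.
\]
For $v>0$, \eqref{eq:psi} gives $-\Psi(v,r)\leq r_+$. Therefore
\begin{equation}\label{eq:boundary}
\int_{-T}^TJ(v,R,u)\varphi\dd v\leq f(-T)-f(T)\leq\varphi(T)\big[R(T)_++(-R(-T))_+\big].
\end{equation}

It remains to show that the right side vanishes as $T\to\infty$. Suppose that $R(T)>0$. We have $\int_T^{T+1}R'/R^2\leq1/R(T)$. So $R'\leq2R^2/R(T)$ on a subset of $[T,T+1]$ of measure at least $1/2$. On that subset,
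\[
R^2u^\alpha\geq R^{2-2\alpha}\big(R(T)/2\big)^\alpha\geq R(T)^{2-\alpha}/2.
\]
Thus $R(T)^{2-\alpha}\varphi(T+1)\leq4\,\E[R^2u^\alpha]$. As $2-\alpha>1$, this implies $\varphi(T)R(T)_+\to0$. The other term is symmetric. Letting $T\to\infty$ in \eqref{eq:boundary} completes the proof.
\end{proof}

\subsection{Verification}

\begin{proof}[Proof of Lemma~\ref{lem:verify}]
The formulas for $\Psi$ agree along $r=0$, $r=v$, and $v=0$. The derivatives computed below are bounded on bounded sets and satisfy $\Psi_r\leq0$. On both sides of $r=v\neq0$, they tend to $\Psi_v=1$ and $\Psi_r=-1$. This gives the regularity claims.

Let $D$ denote the left side of \eqref{eq:verify}. It is invariant under $(v,r)\mapsto(-v,-r)$, so assume $v>0$.

\para{Region 1: $r<0$}
Let $d=v-r>v$. Then $\Psi_r=-(1+v^2/2)$ and $\Psi_v=1+v^2/2+vd$, so
\[
D=urd-\frac{(u-1)^2(u+1)}{u}+\frac{v^2}{2}\Big(1-\frac1u\Big)-\frac{v^3d}{2}.
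\]
For $u\leq1$, every term is nonpositive. For $u>1$, the third term is at most $v^2(u-1)/2\leq v^4/2+(u-1)^2/8$, which the second and fourth terms absorb.

\para{Region 2: $0<r\leq v$}
Let $d=v-r$ and $z=vd\geq d^2$. Then $\Psi_r=-(1+z)$ and $\Psi_v=1+z+d^2/2$, so
\[
D=z\Big(u-\frac1u\Big)-\frac{z^2}{2}-\frac{(u-1)^2(u+1)}{u}+d^2\Big(\frac12-u\Big).
\]
For $u\leq1$, the first and last terms sum to at most $d^2(1/2-1/u)\leq0$. For $u>1$, dropping the last term and maximizing over $z$ gives $D\leq-(u-1)^3(u+1)/(2u^2)$.

\para{Region 3: $r>v$}
First define the following functions of $v$ alone:
\[
\kappa=\frac{v^2}{32},\qquad c=\frac12+\kappa,\qquad\eta=\frac{\kappa}{c}\in(0,1),\qquad\ell=\frac{v\beta'(v)}{\beta(v)}.
\]
They satisfy
\begin{equation}\label{eq:params}
\frac1c=2(1-\eta),\qquad\beta=cv^2=\frac{8\eta}{(1-\eta)^2},\qquad\ell=2+2\eta=\frac{1+4\kappa}{c}.
\end{equation}
Next, let
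\[
d=r-v,\quad h=\frac dv,\quad\theta=\frac{r}{r+\beta d},\quad x=1-\theta,\quad y=1-u,\quad\xi=\frac{x}{vd}.
\]
From $x=\beta\theta h/(1+h)$ we obtain
\begin{equation}\label{eq:relations}
\xi=\frac{c\theta}{1+h}=\frac{c}{1+h+h\beta},\qquad\xi h=\frac{c-\xi}{1+\beta},\qquad\theta=\frac{1+\xi v^2}{1+\beta}.
\end{equation}
Here $\Psi=-\theta d$ and $-1/\Psi=1/d+\beta/r$. Differentiating the second identity gives
\[
-\Psi_r=\theta^2+\frac{x^2}{\beta}=\theta^2+\frac{x\theta h}{1+h}\in(0,1),\qquad\Psi_v=\theta^2+x\theta h\ell.
\]
The latter is bounded on bounded sets because $xh\leq\beta h=cvd$. With $K=r^2/32=\kappa(1+h)^2$, we must show that $G(u):=-D$ is nonnegative, where
\begin{equation}\label{eq:G}
G(u)=\frac x\xi\big(u(1+h)-\theta\big)+\frac{(\theta^2-u^2)y}{u}+\frac{x^2}{\beta u}-x\theta h\ell+Kuy_+^2.
\end{equation}
For $u>1$, we have $G(u)-G(1)=(u-1)(rd+u+\Psi_r/u)\geq0$. It therefore suffices to treat $u\leq1$, which I split into three cases.

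\para{Case A: $\theta\leq u\leq1$}
Let $e=u-\theta\geq0$, so that $x=e+y$. Put
\[
p=\frac{1+h}{\xi}=\frac{(1+h)^2}{c\theta},\qquad b=\frac{1+p-(1+h)\ell}{\beta},\qquad j=\sqrt\eta.
\]
Then $p\geq2(1-\eta)$ and $pK\theta\geq\eta$. Using $\theta h=x(1+h)/\beta$ and $\theta\leq u\leq1$ in \eqref{eq:G} gives
\begin{equation}\label{eq:form}
\begin{aligned}
G&\geq pex-2ey+bx^2+K\theta y^2\\
&=(p+b)e^2+(p-2+2b)ey+(K\theta+b)y^2.
\end{aligned}
\end{equation}
If $b\geq0$, the arithmetic--geometric mean (AM--GM) inequality yields
\[
G\geq(2j+p-2)ey\geq2j(1-j)ey\geq0.
\]

Suppose that $b<0$. By \eqref{eq:params} and \eqref{eq:relations},
\[
\beta b=1+(1+h)\Big(\frac{1+h+h\beta}{c}-\ell\Big)\geq1-4\eta+h\Big(\frac2c+v^2-\ell\Big)\geq1-4\eta.
\]
The last step uses $2/c-\ell=2-6\eta$ and $v^2=32c\eta\geq16\eta$. So $\eta>1/4$ and $|b|\leq(4\eta-1)(1-\eta)^2/(8\eta)$. Now $4\eta-1\leq3\eta$, and $\frac94\eta^2-(4\eta-1)(1-\eta)=(\frac52\eta-1)^2\geq0$. Hence
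\begin{equation}\label{eq:b}
|b|\leq\tfrac38(1-\eta)^2\qquad\text{and}\qquad|b|\leq\tfrac9{32}\eta(1-\eta).
\end{equation}
Moreover, $b<0$ implies $1/\xi<\ell<4$, so $K\theta=\eta\xi(1+h)^3>\eta/4$. Let $\alpha_1=|b|/p$ and $\alpha_2=|b|/(K\theta)$. By \eqref{eq:b} and $\eta>1/4$, both are less than one, and
\[
\alpha_1\leq\tfrac3{16}(1-\eta),\qquad\alpha_2\leq\tfrac9{32}(1-\eta)p.
\]
Applying AM--GM to \eqref{eq:form} gives $G\geq\min\{A_1,A_2\}\,ey$, where
\[
A_i=2j(1-\alpha_i)+p-2-2|b|.
\]
By the bounds above,
\begin{align*}
A_1&\geq2j(1-j)-\tfrac38j(1-\eta)-\tfrac9{16}\eta(1-\eta)
=j(1-\eta)\Big[\frac2{1+j}-\frac38-\frac{9j}{16}\Big]\geq0,\\
A_2&\geq p\big(1-\tfrac9{16}j(1-\eta)\big)+2j-2-\tfrac9{16}\eta(1-\eta)\\
&\geq j(1-j)\Big[2-\tfrac9{16}(1+j)(2+j-2j^2)\Big]\geq0.
\end{align*}
The final inequality holds because $(1+j)(2+j-2j^2)\leq2+3j-2j^3\leq2+\sqrt2<32/9$.

\para{Case B: $u<\theta$ and $\xi\geq1/2$}
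Whenever $u<\theta$, we have $y>x$, and replacing $y$ by $x$ lowers \eqref{eq:G}. Put $\tau=u/\theta\in(0,1)$ and use $x=32\kappa\xi h$. This gives $\xi G/(x\theta)\geq\Gamma$, where
\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma={}&(1-\tau)\Big(\xi+\frac\xi\tau-1\Big)\\
&+h\Big[\tau\big(1+32\kappa^2\xi^2(1+h)^2\big)+\frac{c}{\tau(1+h)^2}-\xi\ell\Big].
\end{aligned}
\end{equation}
For $\xi\geq1/2$, the first term is nonnegative. By AM--GM and $1/(1+h)\geq\xi/c$, the square bracket is at least $\xi\big(2\sqrt{1/c+32c\kappa^2}-\ell\big)$. Since $128c\kappa^2=16\eta^2/(1-\eta)^3\geq16\eta^2(1+3\eta)$,
\[
\frac4c+128c\kappa^2-\ell^2\geq4\big(1-4\eta+3\eta^2+12\eta^3\big).
\]
The right side is positive for $\eta\leq1/4$, and it is at least $4(1-2\eta)^2$ for $\eta>1/4$. So $\Gamma\geq0$.

\para{Case C: $u<\theta$ and $\xi<1/2$}
Dropping the term containing $\kappa^2$ from \eqref{eq:Gamma} gives
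\[
\Gamma\geq\tau(1+h-\xi)+\frac1\tau\Big(\xi+\frac{ch}{(1+h)^2}\Big)-(1+\xi h\ell).
\]
By AM--GM, it suffices to show that
\[
4(1+h-\xi)\Big(\xi+\frac{ch}{(1+h)^2}\Big)\geq(1+\xi h\ell)^2.
\]
Since $ch/(1+h)=\xi h/\theta$, the left side is at least $4\xi(1-\xi)+4\xi h+4(1-\xi)\xi h/\theta$. Put $\mu=1-2\xi\in(0,1)$. After multiplying by $\theta/(\xi h)$, it remains to prove
\begin{equation}\label{eq:target}
\frac{\mu^2\theta}{\xi h}+\theta\big(4\eta+\xi h\ell^2\big)\leq2+2\mu.
\end{equation}

Let $\omega=\xi/c\in(0,1)$. By \eqref{eq:relations}, $\xi\mu\leq1/8$, and $c-\xi=\mu/2+\kappa$,
\[
\frac{\mu^2\theta}{\xi h}=\frac{\mu^2(1+32\kappa\xi)}{c-\xi}\leq\frac{\mu(\mu+4\kappa)}{c-\xi}=2\mu+\frac{2\mu\eta}{1-\omega}.
\]
Also, $(c\ell)^2=(1+4\kappa)^2\leq1+16\kappa+32\kappa^2=1+\beta$, so
\[
\xi h\ell^2\leq\frac{c-\xi}{c^2}=2(1-\eta)(1-\omega).
\]
With $t=1+\eta-\omega(1-\eta)$, inequality \eqref{eq:target} therefore follows from
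\begin{equation}\label{eq:last}
\frac{\mu\eta}{1-\omega}+\theta t\leq1.
\end{equation}

To bound the first term in \eqref{eq:last}, use $\mu=1-\omega/(1-\eta)$:
\[
\frac{\mu\eta}{1-\omega}=\eta-\frac{\eta^2\omega}{(1-\eta)(1-\omega)}\leq\eta-\eta^2\omega-\frac{\eta^2\omega^2}{1-\eta}.
\]
For the second term, note that $\theta=\omega+(1-\omega)/(1+\beta)$ and
\[
t\leq1+\eta\leq(1-\eta)^2+8\eta=(1-\eta)^2(1+\beta).
\]
Hence $\theta t\leq\omega t+(1-\omega)(1-\eta)^2$. Combining the two bounds,
\[
1-\frac{\mu\eta}{1-\omega}-\theta t\geq\eta(1-\eta)-\eta(3-2\eta)\,\omega+\frac{(1-\eta)^2+\eta^2}{1-\eta}\,\omega^2.
\]
AM--GM applied to $4\eta$, $3-2\eta$, and $3-2\eta$ gives $\eta(3-2\eta)^2\leq2$, that is, $\eta(3-2\eta)\leq\sqrt{2\eta}$. Since $(1-\eta)^2+\eta^2\geq1/2$, the right side is at least
\[
\eta(1-\eta)-\sqrt{2\eta}\,\omega+\frac{\omega^2}{2(1-\eta)}=\Big(\sqrt{\eta(1-\eta)}-\frac{\omega}{\sqrt{2(1-\eta)}}\Big)^2\geq0.
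\]
This proves \eqref{eq:last}, and with it the lemma.
\end{proof}

\end{document}
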